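# Sign of the charge-induced emission shift in parabolic quantum dots, to all orders in the Coulomb interaction

Claude

*Autonomous unpublished manuscript*

We prove that one spectator electron lowers the emission energy of a parabolic quantum dot whenever the hole is at least as heavy and at least as localized as the electron. This holds for every dot size, anisotropy and interaction strength, and the condition on localization is sharp. For flat circular dots it also holds in any perpendicular magnetic field. For spherical dots it extends to the high-spin emission lines with any number of spectator electrons. The reason is a property of the fully correlated exciton: the normalized difference between its electron and hole sizes always lies between two numbers, one fixed by the confinement lengths and the other by the masses. For positive charging we obtain a non-perturbative criterion for a blue shift. We also show, to first order in the interaction, that the blue shift of a flat dot is bounded in the number of holes if and only if the electron orbital has at most three times the area of the hole orbital.

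## I. Introduction

A free exciton that binds an extra carrier emits at a lower energy, whichever charge it binds. A quantum dot (QD) holds the extra carrier in any case, so its emission can move in either direction. Regelman et al. [1] observed both directions in single InGaAs QDs: spectator electrons shifted the luminescence to the red, and spectator holes shifted it to the blue. Their pseudopotential calculation for a model dot traced this to the stronger localization of the hole. They also found that the blue shift stops growing after two or three holes.

Two questions follow. (i) Does the ordering of the single-particle wavefunctions fix the sign of the shift when the carriers are strongly correlated? This matters because the sequence of lines is used to infer the structure of dots [2]. (ii) Is the saturation of the blue shift a general property?

Earlier work on the first question is perturbative or numerical. Perturbative treatments are given in Refs. [3,4]. Closest to ours is the work of Combescot and Dupertuis [5]. From a second-order expansion for small dots of any shape, they concluded that only the more localized carrier can cause a blue shift. Correlated calculations cover selected dots [6–9]. They do not settle the question: Climente, Bertoni and Goldoni [9] reported that the negative trion becomes blue shifted in weak parabolic confinement, although their hole is the heavier and more localized carrier. We know of no earlier proof of the sign at arbitrary interaction strength, and of no criterion answering the second question.

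In the present study we address both questions analytically for parabolic confinement. We write the exact exciton as a positive superposition of Gaussians. This device is borrowed from the treatment of the polaron by Mukherjee and Varadhan [10]. The new step is to show that every Gaussian in the superposition preserves the ordering of the electron and hole sizes. The red shift then follows from the variational principle.

## II. Model dots and results

We use the effective-mass approximation in $d=2$ or $3$ dimensions, set $\hbar=1$, and omit electron-hole exchange. The electron is at $\mathbf x$, the hole is at $\mathbf y$, and $\mathbf r=\mathbf x-\mathbf y$. The electron Hamiltonian is

$$h_e=\sum_{j=1}^d\Big(-\frac{\partial_j^2}{2m_{ej}}+\frac12 m_{ej}\omega_{ej}^2x_j^2\Big),\qquad l_{ej}=(m_{ej}\omega_{ej})^{-1/2},$$

with ground state $\phi_e\propto\exp(-\sum_jx_j^2/2l_{ej}^2)$. The hole has the same form with index $h$. The electron-hole attraction is $-v$, where

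$$v(r)=\int_{\lambda>0} e^{-\lambda r^2}\,d\nu(\lambda),\qquad 0<v(r)\le \mathrm{const}/r, \tag{1}$$

and $\nu$ is a positive measure. Two electrons repel through any $v_{ee}(r)$ with $0\le v_{ee}\le v$.

We speak of a *Coulomb dot* when all pair interactions have magnitude $g/r$. This case has $d\nu=g(\pi\lambda)^{-1/2}d\lambda$, and increasing $g$ is equivalent to enlarging the dot. In an isotropic dot we drop the index $j$ and put $\eta=l_e^2/l_h^2$. The ground-orbital Coulomb integrals are $J_{ee}$, $J_{eh}$ and $J_{hh}$.

The model includes dots of finite thickness whose vertical motion is frozen in subbands $\chi_e(z)$ and $\chi_h(z)$. Averaging $g(r^2+(z-z')^2)^{-1/2}$ over these profiles preserves the form (1). If $\chi_e$ and $\chi_h/\chi_e$ are even and non-increasing in $|z|$, then $v_{ee}\le v$. Indeed, at fixed $r$ the potential of the electron profile decreases with $|z'|$, and the hole samples smaller $|z'|$.

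Let $E(N_e,N_h)$ be the ground-state energy. The $X^{-1}$ and $X^{+1}$ lines are shifted from the $X^0$ line by

$$\Delta^-=E(2,1)-E(1,0)-E(1,1),\qquad \Delta^+=E(1,2)-E(0,1)-E(1,1).$$

Results 1–5 involve no expansion in the interaction.

**Result 1 (asymmetry of the exciton).** For each axis define

$$\theta_{lj}=\frac{l_{ej}^2-l_{hj}^2}{l_{ej}^2+l_{hj}^2},\qquad \theta_{mj}=\frac{m_{hj}-m_{ej}}{m_{hj}+m_{ej}},$$

and let $\theta_j^-$ and $\theta_j^+$ be the smaller and the larger of the two. For all parameter values, the exact exciton density $|\Psi(\mathbf x,\mathbf y)|^2$ is an average of centered Gaussian distributions with independent axes. In each of them the variances $\sigma_j^e$, $\sigma_j^h$ and $s_j$ of $x_j$, $y_j$ and $r_j$ satisfy

$$\theta_j^-s_j\le\sigma_j^e-\sigma_j^h\le\theta_j^+s_j,\qquad \sigma_j^e\le l_{ej}^2/2. \tag{2}$$

In particular, $\langle x_j^2-y_j^2\rangle/\langle r_j^2\rangle$ lies between $\theta_{lj}$ and $\theta_{mj}$. In an isotropic dot each Gaussian is isotropic.

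**Result 2 (red shift of $X^{-1}$).** If $m_{ej}\le m_{hj}$ and $l_{hj}\le l_{ej}$ on every axis, then

$$\Delta^-<-\sum_j\Gamma_j\,\theta_j^-\,\langle r_j^2\rangle\le0, \tag{3}$$

where the average is taken in the exact exciton and

$$\Gamma_j=\int\frac{\lambda\,d\nu(\lambda)}{1+2\lambda l_{ej}^2}\prod_i(1+2\lambda l_{ei}^2)^{-1/2}.$$

In an isotropic Coulomb dot $\Gamma_j=J_{ee}/(2d\,l_e^2)$. In such a dot with $m_e\le m_h$, the $X^{-1}$ line is red shifted for every $g>0$ *if and only if* $l_h\le l_e$.

**Result 3 (magnetic field).** Take a circular dot with $d=2$, $m_e\le m_h$ and $l_h\le l_e$, in a perpendicular field of any strength. Omit the spin Zeeman terms. Let the energies $E$ be the lowest ones with total angular momentum $L_z=0$, of either electron spin. This is the sector from which $X^0$ recombines, and from which $X^{-1}$ decays to the one-electron ground state. Then $\Delta^-<0$.

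**Result 4 (many spectator electrons).** Take a spherical Coulomb dot with $m_e\le m_h$ and $l_h\le l_e$. Let $E_N$ be the lowest energy of $N$ electrons with spin $N/2$. Let $E'_N$ be the lowest energy of $X^{-N}$ with electron spin at least $(N-1)/2$. Then, for every $N\ge1$,

$$E'_N-E_N<E(1,1). \tag{4}$$

For $N=2$ the restriction on the initial spin is empty, so the triplet line of $X^{-2}$ is always red shifted.

**Result 5 (blue shift of $X^{+1}$).** In an isotropic Coulomb dot with any masses and lengths,

$$\Delta^+\ge J_{hh}\Big(1-\sqrt{\frac{2}{1+\eta}}\Big)-\frac{g^2\,[\,8\eta^2m_e+(\eta+3)^2m_h\,]}{(d-1)^2(\eta+1)^2}. \tag{5}$$

The first term is $J_{hh}-J_{eh}$, which scales as $g/l_h$. The second bounds the loss due to correlation, and is independent of the size of the dot at fixed $\eta$.

**Result 6 (many spectator holes).** Take a circular Coulomb dot with $d=2$, one electron and $N+1$ holes, with the shells filled from the bottom. Let $\bar\Delta_N$ be the intensity-weighted mean shift of the $e_1$-$h_1$ lines, *to first order in $g$* at fixed $N$. As $N\to\infty$,

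$$\bar\Delta_N=J_{hh}\Big[\frac{\eta-3}{\sqrt\pi}\,N^{1/4}+O(1)\Big]. \tag{6}$$

The shift is therefore bounded from above if and only if $\eta\le3$. For closed shells and $\eta=3$ it tends to $J_{eh}$.

## III. Discussion

We now derive these results in turn, beginning with a construction common to the first four.

### A. The exciton as a superposition of Gaussians

Let $H_0=h_e+h_h$. Suppose that a class $\mathcal C$ of normalizable Gaussians is preserved, up to positive factors, by two operations: the evolution $e^{-tH_0}$ and multiplication by $e^{-\lambda r^2}$.

Restricting Eq. (1) to $\lambda\le\Lambda$ gives a finite measure and a bounded potential $v_\Lambda\le v$. The series for $e^{\tau v_\Lambda}$ is then a positive combination of factors $e^{-\lambda r^2}$ with finite total weight. Hence, for $\psi\in\mathcal C$,

$$\big(e^{-tH_0/n}\,e^{tv_\Lambda/n}\big)^n\psi$$

is a positive superposition of members of $\mathcal C$. By the Trotter formula [11] it converges to $e^{-t(H_0-v_\Lambda)}\psi$ as $n\to\infty$. If $\psi$ overlaps the lowest eigenspace, normalizing and letting $t\to\infty$ gives a ground state $\Psi_\Lambda$, with energy $E_\Lambda$.

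Finally let $\Lambda\to\infty$. Using an exact ground state as a trial function for $H_0-v_\Lambda$ shows that $E_\Lambda\to E(1,1)$. Also $\langle\Psi_\Lambda|H_0-v|\Psi_\Lambda\rangle\le E_\Lambda$. The spectrum is discrete, so a subsequence of $\Psi_\Lambda$ converges to an exact ground state $\Psi$.

Thus $\Psi$ is an $L^2$ limit of positive superpositions of members of $\mathcal C$. The task is to find a suitable class.

### B. The hole stays inside the electron

We use products over the axes of Gaussians

$$\exp\{-\tfrac12[ux^2+wy^2+c(x-y)^2]\},\qquad A=\begin{pmatrix}u+c&-c\\-c&w+c\end{pmatrix},$$

where the axis index is suppressed. Put $M=\mathrm{diag}(m_e,m_h)$, $\Omega=\mathrm{diag}(\omega_e,\omega_h)$ and $A_0=M\Omega$, and define $p=u/m_e$ and $q=w/m_h$. The class $\mathcal C$ is defined on each axis by

$$c\ge0,\qquad A\ge A_0,\qquad \omega_h\le q\le p\le\omega_e. \tag{7}$$

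The last chain of inequalities is reversed if $\omega_e<\omega_h$. In an isotropic dot we also require the same $A$ on all axes, a property that both operations preserve.

The state $\phi_e\phi_h$ has $A=A_0$ and belongs to $\mathcal C$. It overlaps the ground state, which is unique and positive [11]. Multiplication by $e^{-\lambda r^2}$ raises $c$ by $2\lambda$ and leaves $p$ and $q$ unchanged, so it preserves (7).

Under $e^{-tH_0}$ the prefactor remains positive, and the matrix obeys

$$\dot A=A_0M^{-1}A_0-AM^{-1}A .$$

For $Y=A-A_0$ this reads $\dot Y=-ZY-YZ^T$, with $Z=\Omega+\frac12YM^{-1}$. Therefore $Y(t)=R\,Y(0)R^T$, where $\dot R=-ZR$ and $R(0)=1$, and $Y$ stays non-negative. The off-diagonal element obeys $\dot c=-c\,\mathrm{tr}(M^{-1}A)$, so $c$ stays non-negative too.

The row sums of the matrix equation give

$$\dot p=\omega_e^2-p^2-\frac{c}{m_e}(p-q),\qquad \dot q=\omega_h^2-q^2+\frac{c}{m_h}(p-q).$$

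It follows that

$$\begin{aligned}
\tfrac{d}{dt}(p-q)&=-\Big(p+q+\frac c{m_e}+\frac c{m_h}\Big)(p-q)+\omega_e^2-\omega_h^2,\\
\tfrac{d}{dt}(\omega_e-p)&=-(\omega_e+p)(\omega_e-p)+\frac c{m_e}(p-q),\\
\tfrac{d}{dt}(q-\omega_h)&=-(\omega_h+q)(q-\omega_h)+\frac c{m_h}(p-q).
\end{aligned}$$

Each equation is linear in the quantity on its left, with a source term. The first shows that $p-q$ keeps the sign of $\omega_e-\omega_h$. The sources in the other two then have that sign as well, and so do their solutions. The class is therefore preserved.

By (7), $q/p$ lies between $\omega_h/\omega_e$ and $1$. Equivalently,

$$w/u\ \text{ lies between }\ l_e^2/l_h^2\ \text{ and }\ m_h/m_e. \tag{8}$$

The square of a positive superposition is a positive superposition of products of two members. In such a product the parameters $u$, $w$ and $c$ add. Thus (8) still holds, and now $A\ge2A_0$. The covariance matrix of the normalized product is $A^{-1}\le(2A_0)^{-1}$, which gives $\sigma^e\le l_e^2/2$ and

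$$\sigma^e-\sigma^h=\frac{w-u}{\det A},\qquad s=\frac{w+u}{\det A}.$$

Together with (8), these are the inequalities (2).

The covariance matrices that satisfy (2) and are bounded by $(2A_0)^{-1}$ form a compact set. Along a subsequence, the averaging measures on this set converge weakly. The representation therefore passes to the limit $|\Psi|^2$, which proves Result 1.

### C. Negative charging

Give the two electrons opposite spins, so that any orbital function is admissible, and take the trial function $\Psi(\mathbf x,\mathbf y)\phi_e(\mathbf x')$. Let $U=v*\phi_e^2$ be the potential of the spectator. Since $v_{ee}\le v$,

$$\Delta^-<\langle v_{ee}(|\mathbf x'-\mathbf x|)-v(|\mathbf x'-\mathbf y|)\rangle\le\langle U(\mathbf x)-U(\mathbf y)\rangle. \tag{9}$$

The first inequality is strict. Otherwise the trial function would be an eigenfunction, and $v_{ee}(|\mathbf x'-\mathbf x|)-v(|\mathbf x'-\mathbf y|)$ would be constant wherever it is non-zero. That is impossible, because $v$ is strictly decreasing.

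The average of $U$ over a centered Gaussian with variances $\sigma_j$ is

$$G(\sigma)=\int d\nu(\lambda)\prod_j(1+\lambda l_{ej}^2+2\lambda\sigma_j)^{-1/2}. \tag{10}$$

This decreases in each $\sigma_j$, and $-\partial G/\partial\sigma_j\ge\Gamma_j$ as long as every $\sigma_i\le l_{ei}^2/2$. Under the hypotheses of Result 2 we have $\theta_j^-\ge0$, so (2) gives $\sigma_j^h\le\sigma_j^e\le l_{ej}^2/2$. Integrating along the segment from $\sigma^h$ to $\sigma^e$ gives

$$G(\sigma^e)-G(\sigma^h)\le-\sum_j\Gamma_j\theta_j^-s_j .$$

Averaging over the Gaussians proves Eq. (3).

In an isotropic Coulomb dot, $\sum_j\Gamma_j=-dJ_{ee}/d(l_e^2)=J_{ee}/2l_e^2$. For the converse statement, interchange electrons and holes in Eq. (5), which is proved independently below. This shows that $\Delta^->0$ at small $g$ whenever $l_h>l_e$, and completes the proof of Result 2.

In a spherical Coulomb dot we can say more. The potential energy of an additional electron at distance $x'$ from the center, in the field of the exciton, is the average of

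$$\frac g{x'}\Big[\mathrm{erf}\Big(\frac{x'}{\sqrt{2\sigma^e}}\Big)-\mathrm{erf}\Big(\frac{x'}{\sqrt{2\sigma^h}}\Big)\Big]\le0 .$$

The exciton thus attracts electrons *everywhere*. Take the lowest state of $N$ spin-up electrons, and multiply it by the exciton with its electron spin down. Antisymmetrization produces no exchange term, so the energy is at most $E_N+E(1,1)$. The state has $S_z=(N-1)/2$ and, as before, it is not an eigenstate. This proves Result 4.

### D. Perpendicular magnetic field

Put $b=eB/2$ and $a_i=(m_i^2\omega_i^2+b^2)^{1/2}$ for $i=e,h$. In the symmetric gauge

$$h_i=\frac{-\nabla^2+a_i^2r_i^2}{2m_i}\pm\frac b{m_i}L_{z,i},$$

with opposite signs for the two carriers. The hypothesis $l_h\le l_e$ is equivalent to $a_h\ge a_e$.

The wavefunctions are now complex, so we use a different class. Let $\zeta=(x_1+ix_2,\ y_1+iy_2)^T$ and $\psi_A=\exp(-\frac12\zeta^\dagger A\zeta)$. Here $A$ is a real $2\times2$ matrix, not necessarily symmetric, whose symmetric part is positive definite. All these states have $L_z=0$. We require

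$$\delta\equiv A_{22}-A_{11}\ge0,\qquad D\equiv\det A-a_e^2\ge0. \tag{11}$$

Multiplication by $e^{-\lambda r^2}$ leaves $\delta$ unchanged. It raises $D$ by $2\lambda\sum_{ik}A_{ik}$, which is positive.

The operator $e^{-tH_0}$ is bounded and has a Gaussian kernel, so it maps normalizable Gaussians to normalizable Gaussians. Substitution in $\dot\psi=-H_0\psi$ gives

$$\dot A=\mathrm{diag}\Big(\frac{a_e^2}{m_e},\frac{a_h^2}{m_h}\Big)-AM^{-1}A+[Q,A],\qquad Q=\mathrm{diag}\Big(\frac b{m_e},-\frac b{m_h}\Big).$$

The logarithm of the prefactor changes at the real rate $-T$, where $T=\mathrm{tr}(M^{-1}A)$. Thus $A$ stays real and the prefactor stays positive.

The commutator contributes neither to the diagonal elements nor to the determinant. With $\kappa=1/m_e-1/m_h\ge0$ and $f=(a_h^2-a_e^2)/m_h\ge0$, we obtain

$$\dot\delta=-T\delta+\kappa D+f,\qquad \dot D=-TD+\kappa a_e^2\,\delta+fA_{11}.$$

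The cross couplings and the sources are non-negative, so (11) is preserved.

The class contains an open set of matrices. Derivatives of $\psi_A$ with respect to $A$ generate all rotation-invariant polynomials times $\psi_A$, and these are dense in the sector $L_z=0$. Some member therefore overlaps the lowest eigenspace of that sector, and the construction of Sec. III A applies there.

The density is now a positive superposition of terms $\psi_A^*\psi_{A'}=\exp(-\frac12\zeta^\dagger C\zeta)$, with $C=A^T+A'$. The symmetric part of $C$ is positive definite, so $\det C>0$. Integrating out either carrier leaves a *positive* Gaussian of total weight $(2\pi)^2/\det C$. Its variance per axis is

$$\sigma^e=\frac{C_{22}}{\det C}\quad\text{or}\quad\sigma^h=\frac{C_{11}}{\det C},$$

and (11) gives $\sigma^e\ge\sigma^h$.

Equation (10), with $l_e^2$ replaced by $1/a_e$, now gives $\langle U(\mathbf x)-U(\mathbf y)\rangle\le0$. This passes to the limit because $U$ is bounded. The trial function in Eq. (9) has $L_z=0$, and Result 3 follows.

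### E. Positive charging

A blue shift requires a lower bound on a three-body energy. We first bound a one-body problem, using Barta's inequality [12]: if $\psi>0$ and $H\psi\ge E\psi$, then $H\ge E$.

Let $K(\mu,L)=(-\nabla^2+r^2/L^4-d/L^2)/2\mu$, with ground state $\phi=e^{-r^2/2L^2}$. Let $J$ be the mean of $g/r$ in this state. We claim that

$$K(\mu,L)\pm\frac gr\ \ge\ \pm J-\frac{2\mu g^2}{(d-1)^2}. \tag{12}$$

Define

$$I(r)=\int_0^r\Big(\frac g{r'}-J\Big)r'^{\,d-1}\phi(r')^2\,dr',\qquad F'=\pm\frac{2\mu I}{r^{d-1}\phi^2}.$$

Direct substitution gives $(K\pm g/r)\,\phi e^F=(\pm J-F'^2/2\mu)\,\phi e^F$.

The two functions $I$ and $gr^{d-1}\phi^2/(d-1)-I$ vanish at $r=0$ and at infinity. Their derivatives are $r^{d-1}\phi^2$ times $g/r-J$ and $J-2gr/[(d-1)L^2]$, respectively. Each derivative changes sign once, from positive to negative, so both functions are non-negative. Hence $|F'|\le2\mu g/(d-1)$, which proves (12).

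Next we reduce a pair of carriers to this problem. Let $K_e$ and $K_h$ be the single-particle Hamiltonians minus their ground-state energies, with lowering operators $\hat a_e$ and $\hat a_h$. The lowering operator of the coordinate $\mathbf r$ is $(l_e\hat a_e-l_h\hat a_h)/L$, where $L^2=l_e^2+l_h^2$. For $\alpha,\beta>0$ the Cauchy-Schwarz inequality gives

$$\alpha K_e+\beta K_h\ge K(\mu,L),\qquad \mu=\frac1{L^4}\Big(\frac{m_el_e^4}{\alpha}+\frac{m_hl_h^4}{\beta}\Big). \tag{13}$$

The same inequality holds for two holes, with $L^2=2l_h^2$.

In the manner of Hall and Post [13], we split the Hamiltonian of $X^{+1}$, less its zero-point energy, into pairs:

$$\sum_{i=1,2}\Big[\tfrac12K_e+\beta K_{h,i}-\frac g{|\mathbf x-\mathbf y_i|}\Big]+\Big[(1-\beta)(K_{h,1}+K_{h,2})+\frac g{|\mathbf y_1-\mathbf y_2|}\Big],$$

with $0<\beta<1$. By (12) and (13) this is at least

$$J_{hh}-2J_{eh}-\frac{2g^2}{(d-1)^2}\Big[\frac{4\eta^2m_e+2m_h/\beta}{(1+\eta)^2}+\frac{m_h}{2(1-\beta)}\Big].$$

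The trial function $\phi_e\phi_h$ shows that the exciton energy, less its zero-point energy, is at most $-J_{eh}$. Subtracting, and choosing $\beta=2/(\eta+3)$, gives Eq. (5).

### F. Saturation of the blue shift

To first order, the intensity-weighted mean photon energy is the difference between the expected energies before and after the $e_1$-$h_1$ pair is removed. This remains true when the final configuration is degenerate with others, because the weighted mean of the split levels is the expectation value.

Since the $h_1$ orbital is filled, only the one-body density matrix of the holes enters. In terms of its spin-orbitals $j$ and occupations $n_j$, we have the familiar expression [1,4]

$$\bar\Delta_N=J_{eh}+\sum_jn_j\big(J_{h_1j}-J_{e_1j}-J^{\rm x}_{h_1j}\big). \tag{14}$$

Here $J^{\rm x}_{h_1j}$ is the exchange integral with the recombining hole. The sum includes that hole, whose term is cancelled by the leading $J_{eh}$.

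Measure lengths in units of $l_h$, and let $\rho_k$ be the density of hole shell $k=0,1,\dots$ for one spin. Mehler's formula gives

$$\sum_kt^k\rho_k(r)=\frac1{\pi(1-t^2)}\exp\Big(-\frac{1-t}{1+t}\,r^2\Big). \tag{15}$$

This is $(1-t)^{-2}$ times a normalized Gaussian of squared length $(1+t)/(1-t)$. Two normalized planar Gaussians with squared lengths $L_1^2$ and $L_2^2$ have Coulomb energy $g\sqrt{\pi/(L_1^2+L_2^2)}$. With $\gamma=(\eta-1)/2$, the shell sums of $J_{e_1j}$ for one spin therefore have the generating function

$$J_{hh}(1-t)^{-3/2}[1+\gamma(1-t)]^{-1/2}.$$

Setting $\gamma=0$ gives the generating function for $J_{h_1j}$.

For the exchange integrals, Mehler's kernel multiplied by $\phi_h(\mathbf y)\phi_h(\mathbf y')$ is a normalized Gaussian distribution with correlation coefficient $t$. The variance of $\mathbf y-\mathbf y'$ is thus reduced by the factor $1-t$, and the generating function is $J_{hh}(1-t)^{-1/2}$.

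For $n$ closed shells, $N+1=n(n+1)$. Summing over the shells, we find that $(\bar\Delta_N-J_{eh})/J_{hh}$ is exactly the coefficient of $t^{n-1}$ in

$$2(1-t)^{-5/2}\big\{1-[1+\gamma(1-t)]^{-1/2}\big\}-(1-t)^{-3/2}. \tag{16}$$

This function is $(1-t)^{-3/2}$ times a function that is analytic in a disk of radius greater than one and equals $\gamma-1$ at $t=1$. Darboux's method [14] then gives

$$\bar\Delta_N=J_{eh}+J_{hh}\big[(\eta-3)\sqrt{n/\pi}+O(n^{-1/2})\big]. \tag{17}$$

It remains to bound the contribution of a partly filled shell $k$. The exchange operator is positive, so the exchange part is at most that of the full shell, which does not exceed $J_{hh}$. The direct part is at most $2\int\rho_k|W|$, where $W$ is the potential of the charge $\phi_h^2-\phi_e^2$. That charge is smooth, neutral and circular, so $|W|\le C(\eta)J_{hh}(1+r^2)^{-3/2}$. From (15), for any $a>0$,

$$\int\rho_k\,e^{-ar^2}d^2r=\frac1{2a}\Big[1-\Big(\frac{1-a}{1+a}\Big)^{k+1}\Big]\le\frac1a .$$

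Integrating this against $a^{1/2}e^{-a}/\Gamma(3/2)$ gives $\int\rho_k(1+r^2)^{-3/2}d^2r\le2$.

An open shell thus adds only $O(J_{hh})$, uniformly in $k$ and in its configuration. Since $n=\sqrt N+O(1)$, Eq. (6) follows.

## IV. Comparison with experiment and earlier calculations

(i) The red shift of $X^{-1}$ seen in Ref. [1] does not depend on a favorable balance of Coulomb, exchange and correlation terms. In a parabolic dot, a heavier and more localized hole guarantees it. Combescot and Dupertuis [5] inferred from second-order theory that this line never crosses $X^0$, and Result 2 proves this for parabolic dots of every size. Conversely, when the hole is heavier, a blue-shifted $X^{-1}$ line requires the electron to be the more localized carrier along some axis. This agrees with the crossover found in atomistic calculations for tall dots [7,8].

(ii) The main calculation of Ref. [9] uses equal lateral lengths, masses $m_e=0.05$ and $m_h=0.45$, and a vertical square well with depths $V_e=350$ meV and $V_h=200$ meV. In such a well $-\chi'/\chi$ increases with $mV$ at every $z>0$. Here $m_hV_h>m_eV_e$, so $\chi_h/\chi_e$ decreases with $|z|$. With the carriers in their lowest vertical subbands, the hypotheses of Result 2 hold. The blue shift of $X^{-1}$ reported at very weak confinement therefore cannot occur in the exact solution of that model. We suspect that it comes from the finite basis, although we have not tested this.

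(iii) The two charge signs are not equivalent. For $\eta>1$, Eq. (5) guarantees a blue-shifted $X^{+1}$ line below an explicit dot size. As a spherical dot grows, $\Delta^+$ tends to minus the binding energy of the free trion, and in three dimensions that trion is bound for every mass ratio [15]. With a heavier and more localized hole, $X^{+1}$ must therefore cross $X^0$ as the dot grows, whereas $X^{-1}$ never does. The last term of Eq. (5) amounts to tens of meV in InGaAs, so this bound is too conservative to certify the few-meV blue shifts of Ref. [1].

(iv) The saturation of the blue shift is not universal. In a flat dot the direct and exchange terms both grow as $N^{1/4}$, and they balance at $\eta=3$. For $1<\eta<3$ the mean first-order shift starts out blue, reaches a maximum and eventually turns red. For $\eta>3$ it grows without limit. Reference [1] quotes a ratio of three between the electron and hole *volumes*. If the hole is also the thinner of the two, the ratio of areas is below three, on the saturating side. This comparison is only indicative, since Result 6 neglects correlation and finite thickness.

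Several cases remain open. We have not treated anharmonic lateral confinement or valence-band mixing. Our proof of the red shift does not cover a spectator that is less localized but *heavier* than the opposite carrier, since $\theta_l$ and $\theta_m$ then have opposite signs. For two or more spectators, the all-orders result is limited to spherical dots and high-spin final states.

Within parabolic confinement, the red shift on adding one electron is thus an exact rule. It can be used to assign spectral lines and to test numerical calculations, however strong the correlation. The blue shift on adding holes depends on the size of the dot, and its saturation depends on the degree of electron-hole asymmetry.
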